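\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Sharp $L^p-L^q$ Estimates for Wave and Klein--Gordon\\
Equations in de~Sitter Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\addtocounter{section}{-1}

\begin{abstract}
We find the exact order of the $L^p-L^q$ norms of the solution operators of
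$u_{tt}-e^{2t}\Delta u-M^2u=f$, composed with $(-\Delta)^{-s}$. The result
covers all dimensions, all $1\le p\le q\le\infty$, all $s<n/2$, all complex $M$
and both directions of time, and it includes every endpoint and every
logarithmic correction. Except at three pairs $(p,q)$, we also obtain the exact
order for a general class of time-dependent speeds and masses.
\end{abstract}

\section{Introduction and Statement of Results}

In this paper we determine which $L^p-L^q$ estimates hold for the wave and
Klein--Gordon equations of the de~Sitter model, and we find the optimal
dependence on time in each of them.
\smallskip

The de~Sitter metric $-dt^2+e^{2t}|dx|^2$, $x\in\R^n$, describes a spatially
flat universe whose expansion is driven by a positive cosmological constant.
A free scalar field of mass $m$ on this background obeys
$\phi_{tt}+n\phi_t-e^{-2t}\Delta\phi+m^2\phi=0$. Writing
$\phi(x,t)=e^{-nt/2}u(x,-t)$ and $M^2=n^2/4-m^2$, and allowing for a source, one
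is led to the Cauchy problem
\begin{equation}\label{CP}
u_{tt}-e^{2t}\Delta u-M^2u=f,\qquad u(x,0)=\varphi_0(x),\quad
u_t(x,0)=\varphi_1(x).
\end{equation}
Thus $t\to-\infty$ corresponds to expansion and $t\to+\infty$ to contraction.
For $1\le p\le q\le\infty$ we put
\[
\delta:=\frac1p-\frac1q,\qquad
d:=\frac{n+1}2\,\delta+\frac{n-1}2\,\Big|\frac1p+\frac1q-1\Big| .
\]

For $M=0$, Galstian \cite{G} proved decay estimates for data in Sobolev spaces.
Yagdjian and Galstian \cite{YG} then constructed the fundamental solutions and
deduced, for $n>1$ and $t>0$, that
\begin{align}\label{YGest}
\|(-\Delta)^{-s}u(\cdot,t)\|_{L^q}\le{}&
C(e^t-1)^{2s-n\delta}\big\{\|\varphi_0\|_{L^p}
+(1+t)(1-e^{-t})\|\varphi_1\|_{L^p}\big\}\nonumber\\
&+Ce^{(2s-n\delta)t}\int_0^t(1+t-b)\|f(\cdot,b)\|_{L^p}\,db
\end{align}
under the assumptions
\begin{equation}\label{YGrange}
1<p\le2,\qquad \frac1p+\frac1q=1,\qquad d\le 2s\le n\delta<2s+1 .
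\end{equation}
Their method was extended to nonzero masses in \cite{YG2,YG3,Y}. Recent $L^2$
estimates for real $M^2$ can be found in \cite{NR}.
\smallskip

In the variable $\tau=e^t$ the function $e^{-Mt}u$ solves the
Euler--Poisson--Darboux equation with the damping coefficient $(1+2M)/\tau$.
Wirth \cite{Wi} studied that equation on the conjugate line by means of Bessel
functions. D'Abbicco \cite[Theorem 4, Corollary 1]{DA} obtained upper bounds
off the conjugate line for real $M$, $s=0$, $q<\infty$ and $\varphi_0=0$; see
also \cite{AE}. For $M=0$, $f=0$, $1<p\le q<\infty$ and $d\le1$ his bound reads
\begin{equation}\label{DAest}
\|u(\cdot,t)\|_{L^q}\le C\,t\,e^{-n\delta t+\max\{d-\frac12,0\}t}
\|\varphi_1\|_{L^p},\qquad t\ge1,
\end{equation}
while for $p=1$ the number $d$ is replaced by $d+\ve$. For general increasing
speeds, upper bounds on the conjugate line go back to Reissig and Yagdjian
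\cite{RY}. Recently Aslan and Chen \cite{AC} found matching upper and lower
bounds for $\|u(\cdot,t)\|_{L^2}$, with $\varphi_0=0$ and
$\varphi_1\in L^1\cap L^2$, for a large class of speeds.
\smallskip

Our aim is to obtain matching bounds for all values of the parameters. Let
$U_0(t)\varphi_0+U_1(t)\varphi_1$ be the solution with $f=0$. For
$j,k\in\{0,1\}$ and $N\in\R$ we define
\[
\N_{jk}^N(t):=\big\|(-\Delta)^{-s}(1-\Delta)^{-N/2}\pa_t^kU_j(t)
\big\|_{L^p\to L^q},\qquad \N_j(t):=\N_{j0}^0(t),
\]
where the norm, possibly infinite, is taken over Schwartz data. Throughout,
\[
n\ge1,\qquad 1\le p\le q\le\infty,\qquad -\infty<2s<n .
\]
The last condition makes $(-\Delta)^{-s}$ well defined on Schwartz functions.
For $p>q$ no nonzero Fourier multiplier is bounded \cite{H}. We write
$F\asymp G$ if $cG\le F\le CG$ with positive constants independent of time.
\smallskip

The points $(1/p,1/q)$ fill a triangle. We call $(p,q)$ an {\it interior pair}
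if $1<p\le q<\infty$, a {\it vertex} if it is $(1,1)$, $(\infty,\infty)$ or
$(1,\infty)$, and an {\it edge pair} otherwise. The borderline cases are
governed by the following function of $z\in\C$:
\[
\vt(z):=\begin{cases}
0&\text{for an interior pair},\\
1-\delta&\text{for an edge pair},\\
0&\text{if $p=q\in\{1,\infty\}$ and $z$ is an odd integer},\\
0&\text{if $(p,q)=(1,\infty)$ and $z$ is an even integer or is not real},\\
1&\text{at a vertex in all remaining cases}.
\end{cases}
\]
With $\nu:=2s+N-d+j-k$ we introduce one condition for the low frequencies and
one for the high frequencies:
\begin{itemize}
\item[(L)] either $2s<n\delta$, or $2s=n\delta$ and $(p,q)$ is not an edge pair;
\item[(H)] either $\nu>0$, or $\nu=0$ and $\vt\big(\frac{n+1}2+k-j\big)=0$.
\end{itemize}
In statements about $\N_j$, condition (H) is taken with $N=k=0$. For an
interior pair the two conditions then amount to $d-j\le2s\le n\delta$. We begin
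with the equation treated in \cite{YG}.

\begin{theorem}\label{T1}
Let $M=0$ and $t>0$. The norm $\N_j(t)$ is finite if and only if {\rm(L)} and
{\rm(H)} hold. In that case, uniformly in $t>0$,
\begin{align*}
\N_0(t)&\asymp(e^t-1)^{2s-n\delta},\\
\N_1(t)&\asymp(e^t-1)^{2s-n\delta}\times
\begin{cases}
t&\text{if }\ 2s>d-\frac12,\\
t\,(1+t)^{\vt(n/2)}&\text{if }\ 2s=d-\frac12,\\
(1-e^{-t})\,e^{(d-\frac12-2s)t}&\text{if }\ 2s<d-\frac12 .
\end{cases}
\end{align*}
\end{theorem}

Hence neither the conjugacy of $p$ and $q$ nor the restriction $n\delta<2s+1$
is needed for the terms of (\ref{YGest}) containing the data. For the second
datum the range of $2s$ extends down to $d-1$, with a change of regime at
$d-\frac12$. The factor $t$ in (\ref{DAest}) can be removed exactly when
$d>\frac12$, and the loss $e^{\ve t}$ at $p=1$ either disappears or becomes an
explicit power of $t$. At the vertices this power depends on $n$ modulo $4$.
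For example, for $t\ge1$,
\[
\big\|(-\Delta)^{-n/4}U_1(t)\big\|_{L^1\to L^\infty}\asymp
\begin{cases}
t\,e^{-nt/2}&\text{if $4$ divides $n$},\\
t^2e^{-nt/2}&\text{otherwise}.
\end{cases}
\]

Next we allow an arbitrary mass, negative times, and data in Sobolev spaces.
Let $M\in\C$; we may assume that $\kappa:={\rm Re}\,M\ge0$. Put $j_M:=j$ if
$M=0$ and $j_M:=0$ if $M\ne0$, and set
\[
\gamma:=d-2s+k-\frac12,\qquad
R_{jk}(t):=\begin{cases}
t^{j_M}e^{\kappa t}&\text{if }\ \gamma<\kappa,\\
t^{j_M+\vt(\frac n2-M+k)}e^{\kappa t}&\text{if }\ \gamma=\kappa,\\
e^{\gamma t}&\text{if }\ \gamma>\kappa .
\end{cases}
\]

\begin{theorem}\label{T2}
Let $M\in\C$, ${\rm Re}\,M\ge0$.

\noindent{\rm(i)} If {\rm(L)} and {\rm(H)} hold, then
\[
\N_{jk}^N(t)\asymp e^{(2s-n\delta)t}R_{jk}(t)\qquad\text{for }\ t\ge1 .
\]
{\rm(ii)} If {\rm(L)} and {\rm(H)} hold with $N=k=0$, then
\[
\N_j(t)\asymp|t|^{2s-n\delta+j}\quad\text{for }\ 0<|t|\le1,\qquad
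\N_j(t)\asymp R_{1,1-j}(|t|)\quad\text{for }\ t\le-1 .
\]
{\rm(iii)} If {\rm(H)} fails with $N=k=0$, then $\N_j(t)=\infty$ for all
$t\ne0$. If {\rm(L)} fails, then $\N_0(t)=\infty$ whenever $\cosh Mt\ne0$, and
$\N_1(t)=\infty$ whenever $M^{-1}\sinh Mt\ne0$ (for $M=0$ the last expression
means $t$).
\end{theorem}

The same norms give the optimal estimate for the equation with a source term.

\begin{corollary}\label{C3}
For $\varphi_0,\varphi_1\in C_0^\infty(\R^n)$, $f\in C_0^\infty(\R^{n+1})$ and
$t\ne0$, the solution of {\rm(\ref{CP})} satisfies
\[
\|(-\Delta)^{-s}u(\cdot,t)\|_{L^q}\le\sum_{j=0}^1\N_j(t)\|\varphi_j\|_{L^p}
+\Big|\int_0^te^{(2s-n\delta)b}\N_1(t-b)\,\|f(\cdot,b)\|_{L^p}\,db\Big| ,
\]
where $\infty\cdot0=0$. Any nonnegative locally integrable weight that can
replace $e^{(2s-n\delta)b}\N_1(t-b)$ in this inequality is at least as large
for almost every $b$ between $0$ and $t$.
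\end{corollary}

For instance, for $M=0$ and $t>0$ the optimal weight in the range
(\ref{YGrange}) is comparable to $(t-b)(e^t-e^b)^{2s-n\delta}$.
\smallskip

Most of our argument does not use special functions. Consider the equation
\begin{equation}\label{gen}
u_{tt}-a(t)^2\Delta u+V(t)u=0,\qquad t\ge0,
\end{equation}
with a smooth speed $a>0$ and a smooth complex-valued $V$. Put
$A(t):=1+\int_0^ta(b)\,db$ and $D:=(A/a)\pa_t$, and assume that
\begin{equation}\label{hyp}
\lim_{t\to\infty}A(t)=\infty,\qquad |D^la|\le C_l\,a,\qquad
|D^lV|\le C_l\,(a/A)^2,\qquad l=0,1,2,\dots
\end{equation}
Equation (\ref{CP}) is the case $a=A=e^t$, $V=-M^2$. We keep the notation
$U_j$, $\N^N_{jk}$ for (\ref{gen}). The symbol of $U_j(t)$ is $y_j(t,|\xi|)$,
where
\[
\pa_t^2y_j+(a^2\rho^2+V)y_j=0,\qquad y_j(0,\rho)=1-j,\quad
\pa_ty_j(0,\rho)=j .
\]
Fix any $\ve\in(0,1]$. The size of the modes that have not yet begun to
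oscillate at time $b$ is measured by
\[
w_j(b):=\max_{0\le\rho\le\ve/A(b)}\big(|y_j(b,\rho)|+|Dy_j(b,\rho)|\big),
\]
and we set
\[
\Phi_r(t):=a(t)^{k-\frac12}A(t)^{d-n\delta}\,
\big\|w_j\,a^{\frac12}A^{2s-d-k}\big\|_{L^r((0,t),\,dA/A)} .
\]
Finally, let $r_+=r_-=\infty$ for an interior pair, $r_+=r_-=1/(1-\delta)$ for
an edge pair, and $r_+=1$, $r_-=\infty$ at a vertex.

\begin{theorem}\label{T4}
Assume {\rm(\ref{hyp})}, {\rm(L)} and {\rm(H)}. Then
\[
c\,\Phi_{r_-}(t)\le\N_{jk}^N(t)\le C\,\Phi_{r_+}(t)\qquad\text{for }\ t\ge1 .
\]
In particular, $\N_{jk}^N\asymp\Phi_{r_+}$ unless $(p,q)$ is a vertex. If $V=0$
and $a$ is nondecreasing, then $w_j(b)\asymp(1+b)^j$.
\end{theorem}

For $(p,q)=(1,2)$, $s=k=0$, $j=1$ and $w_1(b)\asymp1+b$, the function $\Phi_2$
reproduces the rate found in \cite{AC}. The lower bound in \cite{AC} holds for
each fixed datum with nonzero mean, whereas ours concern operator norms. At the
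vertices Theorem~\ref{T4} leaves a gap for general coefficients. No formula
depending only on $a$ and the order of $w_j$ can close it: by Theorem~\ref{T2}
and Lemma~\ref{Lw} below, two masses with the same real part $\kappa>0$ give
comparable $w_j$, yet they may realize opposite ends of the estimate.
\smallskip

Several ingredients of the proof are borrowed. The division of the frequencies
into zones is standard \cite{RY,Wi}. For interior pairs the upper bounds rest
on the theorems of Miyachi \cite{Mi} and Mikhlin, as in \cite{DA}. The
reduction of a radial kernel to a one-dimensional Fourier integral is classical
(see, e.g., \cite{Mi,GS}). The selection of scales on which an analytic
function has controlled growth resembles the argument of Kovrijkine \cite{K}.
\smallskip

In Section~\ref{S1} we bound oscillating multipliers from above and from below.
In Section~\ref{S2} we study the model multiplier that produces the function
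$\vt$. Section~\ref{S3} contains a representation of the solutions of
(\ref{gen}) and the estimates for bounded time. Theorem~\ref{T4} is proved in
Section~\ref{S4}. In Sections~\ref{S5} and \ref{S6} we return to the de~Sitter
model, first without and then with a source.

\section{Some Estimates for Oscillating Multipliers}\label{S1}

For a locally integrable radial symbol $S$ of at most polynomial growth, let
$\|S\|$ be the $L^p\to L^q$ norm of $\F^{-1}S\F$. We use the following standard
facts \cite{H}. The norm is lower semicontinuous under convergence in
${\mathcal S}'$, and
\begin{equation}\label{scale}
\|S(\sigma\,\cdot)\|=\sigma^{-n\delta}\|S\|,\qquad\sigma>0 .
\end{equation}
Multiplication by the Fourier transform of a finite measure increases the norm
by at most a factor equal to the total variation. For $p=1$ the norm is the
$L^q$ norm of the kernel $\F^{-1}S$, or its total variation if $q=1$. Finally,
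the norm does not change when $(p,q)$ is replaced by $(q',p')$.

The last replacement also preserves $\delta$, $d$, $\vt$ and $r_\pm$. We
therefore assume from now on that $1/p+1/q\ge1$. Then $p=1$ unless the pair is
interior, $r_\pm=q$ for an edge pair, and
\begin{equation}\label{dform}
\frac{n+1}2-d=\frac n{p'}+\frac1q .
\end{equation}
Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,\frac32]$ and
$0$ on $[2,\infty)$. Then $\psi(\zeta):=\chi(\zeta)-\chi(2\zeta)$ is supported
in $[\frac34,2]$ and equals $1$ on $[1,\frac32]$. For functions of a radial
variable $\rho$ we write $F=O_*(G)$ if $|(\rho\pa_\rho)^lF|\le C_lG$ for all
$l\ge0$.

\begin{lemma}\label{Llow}
{\rm(a)} If {\rm(L)} holds and $H$ is an even entire function, then
\[
\big\|\chi(|\xi|)|\xi|^{-2s}H(|\xi|)\big\|\le
C\max_{\zeta\in\C,\,|\zeta|\le8}|H(\zeta)| .
\]
{\rm(b)} If $H$ is continuous and polynomially bounded on $[0,\infty)$,
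$H(0)\ne0$, and $\||\xi|^{-2s}H(|\xi|)\|<\infty$, then {\rm(L)} holds.
\end{lemma}

\pf (a) The function $H(|\xi|)$ is entire in $|\xi|^2$. By Cauchy's
inequalities, the kernel of $\chi(|\xi|/2)H(|\xi|)$ has $L^1$ norm at most
$C\max_{|\zeta|\le8}|H|$. So we may take $H=1$. By (\ref{scale}) the norm of
$\psi(2^l|\xi|)|\xi|^{-2s}$ is $C2^{l(2s-n\delta)}$, which is summable over
$l\ge0$ if $2s<n\delta$. If $2s=n\delta$, then $\delta<1$ because $2s<n$. Hence
either $s=\delta=0$, or $1<p<q<\infty$ and the Hardy--Littlewood--Sobolev
inequality applies.

(b) As $\sigma\to0$, the symbols $|\xi|^{-2s}H(\sigma|\xi|)$ tend to
$H(0)|\xi|^{-2s}$ in ${\mathcal S}'$, and their norms are
$C\sigma^{2s-n\delta}$. This rules out $2s>n\delta$. If $2s=n\delta$ for an
edge pair, it implies that the Riesz kernel $c|x|^{-n/q}$ lies in $L^q$, which
is false. \eop

Let $h=(h_+,h_-)$ be a pair of smooth, polynomially bounded functions on
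$(0,\infty)$ that vanish on $(0,1]$, and put
\[
\W[h](\xi):=|\xi|^{-d}\sum_\pm e^{\pm i|\xi|}h_\pm(|\xi|).
\]
Let $\D=\{\la_0,2\la_0,4\la_0,\dots\}$ with $\la_0\in(\frac12,1]$; no constant
below depends on $\la_0$. For $\la\in\D$ set
\[
\alpha_\la:=\max_{\pm,\ l\le2n+2}\ \max_{\la/2\le\zeta\le2\la}
|(\zeta\pa_\zeta)^lh_\pm(\zeta)|,\qquad
K_\la:=\F^{-1}\big(\psi(|\xi|/\la)\W[h]\big).
\]
The kernel of $\W[h]$ is $K=\sum_{\la\in\D}K_\la$. We write $y:=1-|x|$, and we
put $\Theta(x):=(2\pi)^{-\frac{n+1}2}|x|^{-\frac{n-1}2}$ for $|y|\le\frac12$
and $\Theta(x):=0$ otherwise.

\begin{lemma}\label{Lker}
For all $x\in\R^n$,
\begin{equation}\label{ker}
K_\la(x)=\la^{\frac n{p'}+\frac1q}\Big\{\Theta(x)\,G_\la(\la y)
+O\big(\alpha_\la\la^{-1}(1+\la|y|)^{-n-1}\big)\Big\},
\end{equation}
where the function
\[
G_\la(y):=\sum_\pm e^{\pm\frac{i\pi(n-1)}4}\int_0^\infty e^{\pm iy\zeta}
h_\pm(\la\zeta)\psi(\zeta)\zeta^{\frac{n-1}2-d}\,d\zeta
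\]
satisfies $|G_\la(y)|+|G_\la'(y)|\le C\alpha_\la(1+|y|)^{-n-2}$.
\end{lemma}

\pf The bound for $G_\la$ follows by integration by parts. In polar
coordinates,
\[
K_\la(x)=\frac{\la^{n-d}}{(2\pi)^n}\sum_\pm\int_0^\infty\!\!\int_{S^{n-1}}
e^{i\la\zeta(x\cdot\omega\pm1)}h_\pm(\la\zeta)\psi(\zeta)\zeta^{n-1-d}
\,d\omega\,d\zeta .
\]
If $|x|\le\frac12$, then $2n+2$ integrations by parts in $\zeta$ give
$O(\alpha_\la\la^{-n-2-d})$. By (\ref{dform}) this is within the error term of
(\ref{ker}). If $|x|\ge\frac12$, we insert, with $\rho=\la\zeta|x|$, the
expansion
\[
\int_{S^{n-1}}e^{i\rho\omega_1}d\omega=\Big(\frac{2\pi}\rho\Big)^{\frac{n-1}2}
\sum_\pm e^{\pm i\rho}\Big(e^{\mp\frac{i\pi(n-1)}4}+O_*(\rho^{-1})\Big),
\qquad\rho\ge\frac18
\]
(see \cite[Ch.~7]{Wa}). The leading terms with the phases $\pm\la\zeta y$ give
the main term of (\ref{ker}) for $|y|\le\frac12$. For $|y|>\frac12$ they are
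absorbed in the error by the bound for $G_\la$. The terms containing
$O_*(\rho^{-1})$, and those with the phases $\pm\la\zeta(1+|x|)$, are absorbed
in the error after $n+2$ integrations by parts. \eop

\begin{proposition}\label{Posc}
One has $\|\W[h]\|\le C\|\alpha\|_{\ell^{r_+}(\D)}\le C\|\alpha\|_{\ell^1(\D)}$.
Conversely, for every $B$ there are $c,\Lambda_0>0$, depending only on
$B,n,p,q$, such that $\|\W[h]\|\ge c\|\alpha\|_{\ell^{r_-}(I)}$, where
\[
I:=\Big\{\la\in\D\,;\ \la\ge\Lambda_0,\ \
\alpha_\la\le B\max_{[\la,3\la/2]}(|h_+|+|h_-|)\Big\}.
\]
\end{proposition}

\pf We start with the upper bound. For $1<p\le q<\infty$ the symbols
$(1-\chi(2|\xi|))|\xi|^{-d}e^{\pm i|\xi|}$ have finite norm, by Miyachi's
theorem \cite[Theorem~4.2]{Mi}. (For $p=q=2$ this is trivial, and for $n=1$ it
follows from the boundedness of the Hilbert transform and of the Riesz
potentials.) By Mikhlin's theorem, $h_\pm(|\xi|)$ are $L^p$ multipliers of norm
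at most $C\|\alpha\|_{\ell^\infty}$. This settles the interior pairs.

If $p=1$, Lemma~\ref{Lker} gives
$|K_\la(x)|\le C\alpha_\la\la^{1/q}(1+\la|y|)^{-n-1}$. Hence
$\|K_\la\|_{L^q}\le C\alpha_\la$, which settles the vertices. For an edge pair
the same bound gives $|K(x)|\le C\|\alpha\|_{\ell^\infty}|y|^{-n-1}$ when
$|y|\ge1$, and
\[
|y|^{1/q}|K(x)|\le C\sum_{\la\in\D}\alpha_\la
\min\big\{(\la|y|)^{1/q},(\la|y|)^{-1}\big\}\qquad\text{when }\ |y|\le1 .
\]
We split the last region into the sets $2^{-l-1}<|y|\le2^{-l}$. Young's
inequality for sequences then yields $\|K\|_{L^q}\le C\|\alpha\|_{\ell^q}$.

We turn to the lower bound. The two summands of $G_\la$ have disjoint spectra.
Therefore, for $\la\in I$ and any $R\ge1$, Fourier inversion gives
\[
\alpha_\la\le CB\|G_\la\|_{L^1(\R)}\le
CB\Big(R\max_{|y|\le R}|G_\la(y)|+R^{-1}\alpha_\la\Big).
\]
Choosing $R$ large in terms of $B$, we find $y_\la\in[-R,R]$ with
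$|G_\la(y_\la)|\ge c\alpha_\la$. Since $|G'_\la|\le C\alpha_\la$, formula
(\ref{ker}) shows that, if $\Lambda_0$ is large enough,
\begin{equation}\label{shell}
|K_\la(x)|\ge c\,\alpha_\la\la^{\frac n{p'}+\frac1q}\qquad\text{whenever }\
|\la y-y_\la|\le c .
\end{equation}
This shell has measure at least $c/\la$, so
$\|K_\la\|_{L^q}\ge c\alpha_\la\la^{n/p'}$. But $K_\la$ is the image of
$\F^{-1}\psi(|\xi|/\la)$, whose $L^p$ norm is $C\la^{n/p'}$. Thus
$\|\W[h]\|\ge c\alpha_\la$, which is the assertion when $r_-=\infty$.

For an edge pair we may assume that $K\in L^q$. Let $K^*$ be its
Hardy--Littlewood maximal function. Since $K_\la=K*\F^{-1}\psi(|\xi|/\la)$, we
have $|K_\la(x')|\le CK^*(x)$ whenever $|x-x'|\le(R+2)/\la$. By (\ref{shell}),
$K^*\ge c\alpha_\la\la^{1/q}$ on the shell $1/\la\le|x|-1<2/\la$. These shells
are disjoint and $1<q<\infty$, so the maximal theorem gives
\[
\sum_{\la\in I}\alpha_\la^q\le C\|K^*\|_{L^q}^q\le C\|K\|_{L^q}^q .
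\]
This proves the proposition. \eop

\section{The Model Multiplier and the Function $\vt$}\label{S2}

At a vertex the two bounds of Proposition~\ref{Posc} differ, and the phase of
the oscillation decides between them. For $z\in\C$, $\mu:={\rm Im}\,z$ and
$2\le\Lambda\le\infty$ put
$\eta_\Lambda(\zeta):=\chi(\zeta/\Lambda)-\chi(\zeta)
=(1-\chi(\zeta))\chi(\zeta/\Lambda)$ and
\[
P_{z,\Lambda}(\xi):=\eta_\Lambda(|\xi|)\,|\xi|^{-d+i\mu}
\cos\Big(|\xi|+\frac{\pi z}2-\frac{\pi(n+1)}4\Big).
\]
Thus $P_{z,\Lambda}=\W[h]$ with
$h_\pm(\zeta)=\frac12E_\pm(z)\zeta^{i\mu}\eta_\Lambda(\zeta)$, where
$E_\pm(z):=e^{\pm i\pi(\frac z2-\frac{n+1}4)}$.

\begin{proposition}\label{Pmod}
{\rm(a)} If $\vt(z)=0$, then $\|P_{z,\Lambda}\|\le C$ for
$2\le\Lambda\le\infty$. If $\vt(z)>0$, then $\|P_{z,\infty}\|=\infty$.

\noindent{\rm(b)} Let $(p,q)$ be a vertex and $\vt(z)=1$. There is a linear
functional ${\mathcal L}$ on the radial symbols in $C_0^\infty(\R^n)$ such that
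$|{\mathcal L}(S)|\le C\|S\|$ and, for $2\le\Lambda<\infty$,
\[
{\mathcal L}(P_{z,\Lambda})=\ln\Lambda+O(1),\qquad\text{and}\qquad
{\mathcal L}(P_{\bar z,\Lambda})=O(1)\quad\text{if }\ z\notin\R .
\]
\end{proposition}

\pf For interior and edge pairs, (a) follows from Proposition~\ref{Posc}. In
general,
$\|P_{z,\Lambda}\|\le C\|P_{z,\infty}\|\le
C\liminf_{\Lambda'\to\infty}\|P_{z,\Lambda'}\|$.
Hence at a vertex it suffices to prove (b), and the first assertion of (a) for
finite $\Lambda$. Sum (\ref{ker}) over $\D$. The kernel of $P_{z,\Lambda}$ then
equals $\Theta(x)H_\Lambda(y)$, where
\[
H_\Lambda(y):=\int_0^\infty\sin\Big(y\zeta+\frac{\pi z}2\Big)
\zeta^{\frac1q-1+i\mu}\eta_\Lambda(\zeta)\,d\zeta ,
\]
plus a remainder that is bounded uniformly in $\Lambda$, in $L^1$ if $q=1$ and
pointwise if $q=\infty$.

Let $q=\infty$. The integrals of $\zeta^{-1}\sin y\zeta$ and, for $\mu\ne0$, of
$\zeta^{i\mu-1}e^{\pm iy\zeta}$ over compact subintervals of $(0,\infty)$ are
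bounded uniformly in $y$ and in the interval. To see this, use
$e^{\pm iy\zeta}=1+O(|y|\zeta)$ for $\zeta\le1/|y|$ and integrate by parts for
$\zeta\ge1/|y|$. The total variation of $\eta_\Lambda$ is at most $2$, so
$H_\Lambda$ is uniformly bounded if $\mu\ne0$ or if $z$ is an even integer. In
the remaining case $H_\Lambda(0)=\sin(\pi z/2)\ln\Lambda+O(1)$ with
$\sin(\pi z/2)\ne0$. We then take for ${\mathcal L}(S)$ a multiple of the value
of $\F^{-1}S$ on the unit sphere.

Let $q=1$. Then $H_\Lambda(y)=\Lambda^{1+i\mu}H(\Lambda y)-H(y)$ with the
bounded function
\[
H(y):=\int_0^\infty\sin\Big(y\zeta+\frac{\pi z}2\Big)\zeta^{i\mu}\chi(\zeta)
\,d\zeta .
\]
For $y>0$ one has, in the sense of Abel,
$\int_0^\infty e^{\pm iy\zeta}\zeta^{i\mu}d\zeta
=\Gamma(1+i\mu)e^{\pm\frac{i\pi}2(1+i\mu)}y^{-1-i\mu}$. Two integrations by
parts show that inserting $\chi$ changes this integral by $O(y^{-2})$. Hence
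\[
H(\pm y)=C_\pm\,y^{-1-i\mu}+O(y^{-2})\quad(y\ge1),\qquad
C_\pm=\pm\Gamma(1+i\mu)\cos\frac{\pi(z\pm i\mu)}2 .
\]
If $z$ is an odd integer, then $C_\pm=0$, so $H\in L^1(\R)$ and
$\|H_\Lambda\|_{L^1}\le2\|H\|_{L^1}$. Otherwise $C_+\ne0$, because
$z+i\mu={\rm Re}\,z+2i\mu$ is not an odd integer. In this case
\[
\int_0^{1/2}H_\Lambda(y)\,y^{i\mu}dy=C_+\int_{1/\Lambda}^{1/2}\frac{dy}y+O(1),
\]
and we take for ${\mathcal L}(S)$ a multiple of
$\int_{0<y<1/2}(\F^{-1}S)(x)|x|^{-\frac{n-1}2}y^{i\mu}dx$. For
$P_{\bar z,\Lambda}$ the same computation leads to
$\int_{1/\Lambda}^{1/2}y^{2i\mu-1}dy$, which is bounded when $\mu\ne0$. \eop

\section{Representation of the Solutions. Estimates for Bounded Time}\label{S3}

In this section and the next we consider (\ref{gen}) under the assumption
(\ref{hyp}). Put $\tau:=A(t)$, so that $D=\tau\pa_\tau$, and
$v(\tau,\rho):=a(t)^{1/2}y_j(t,\rho)$. The function $v$ is even and entire in
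$\rho$, and it solves
\begin{equation}\label{ode}
v_{\tau\tau}+(\rho^2+Q(\tau))v=0,\qquad\tau\ge1,\qquad
Q:=a^{-2}V-a^{-\frac12}\pa_\tau^2a^{\frac12}.
\end{equation}
By (\ref{hyp}), $|Q^{(l)}(\tau)|\le C_l\tau^{-2-l}$. Moreover,
$\pa_t^ky_j=a^{k-\frac12}v_k$, where $v_0:=v$ and
$v_1:=v_\tau-\frac{Da}{2\tau a}v$. We first recall the construction of the Jost
solutions.

\begin{lemma}\label{LJost}
For $\rho>0$ equation {\rm(\ref{ode})} has solutions
$f_\pm=e^{\pm i\tau\rho}g_\pm(\tau,\rho)$ such that, for every $c_0>0$ and all
$l,l'\ge0$,
\[
|(\tau\pa_\tau)^l(\rho\pa_\rho)^{l'}(g_\pm-1)|\le\frac{C_{l,l',c_0}}{\tau\rho}
\qquad\text{if }\ \tau\ge1,\ \tau\rho\ge c_0 .
\]
\end{lemma}

\pf Put $\widetilde Q(\zeta,\rho):=\rho^{-2}Q(\zeta/\rho)$ for $\zeta\ge\rho$.
Then $|\pa_\zeta^l(\rho\pa_\rho)^{l'}\widetilde Q|\le C\zeta^{-2-l}$. Define
$F_0:=1$ and
\[
F_{m+1}(\zeta,\rho):=\int_0^\infty\frac{1-e^{\pm2i\sigma}}{\pm2i}\,
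(\widetilde QF_m)(\zeta+\sigma,\rho)\,d\sigma .
\]
For $l+l'\le L$, induction on $m$ gives
$|\pa_\zeta^l(\rho\pa_\rho)^{l'}F_m|\le\zeta^{-l}(C_L/\zeta)^m/m!$. Thus
$F=\sum F_m$ converges with all its derivatives. The function
$\widetilde f=e^{\pm i\zeta}F$ satisfies
\[
\widetilde f(\zeta)=e^{\pm i\zeta}-\int_\zeta^\infty\sin(\sigma-\zeta)\,
(\widetilde Q\widetilde f)(\sigma)\,d\sigma ,
\]
and hence $\widetilde f_{\zeta\zeta}+(1+\widetilde Q)\widetilde f=0$. It remains
to set $g_\pm:=F(\tau\rho,\rho)$. \eop

Letting $\tau\to\infty$, we see that the Wronskian of $f_+$ and $f_-$ is
$-2i\rho$. Consequently
\begin{equation}\label{rep}
v_k(\tau,\rho)=\sum_\pm(\pm i\rho)^kc_\pm(\rho)\,e^{\pm i(\tau-1)\rho}
g_{\pm,k}(\tau,\rho),
\end{equation}
where $g_{\pm,k}=1+O_*(1/(\tau\rho))$ for $\tau\rho\ge c_0$, and where
\begin{equation}\label{cpm}
c_\pm(\rho)=\pm\frac{e^{\pm i\rho}}{2i\rho}
\big(v_\tau f_\mp-v\,\pa_\tau f_\mp\big)
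\end{equation}
may be evaluated at any $\tau\ge1$.

Let $T:=\tau-1$ and $\langle\rho\rangle:=(1+\rho^2)^{1/2}$. In the symbol
$|\xi|^{-2s}\langle|\xi|\rangle^{-N}v_k(\tau,|\xi|)$ we replace $\xi$ by
$\xi/T$, and we split the result by means of $\chi(|\xi|)$ and $1-\chi(|\xi|)$.
Both factors are Fourier transforms of finite measures. Hence (\ref{scale}) and
(\ref{rep}) give
\begin{equation}\label{split}
\N_{jk}^N(t)\asymp a(t)^{k-\frac12}\,T^{-n\delta}
\big(\|S_0\|+T^d\|\W[h]\|\big),\qquad t>0 .
\end{equation}
Here, with $\la=|\xi|$, $\rho=\la/T$ and $\beta:=2s-d-k$,
\begin{align}
S_0(\xi)&:=T^{2s}\chi(\la)\la^{-2s}\langle\rho\rangle^{-N}v_k(\tau,\rho),
\nonumber\\
h_\pm(\la)&:=(1-\chi(\la))(\pm i)^k\rho^{-\beta}\langle\rho\rangle^{-N}
c_\pm(\rho)\,g_{\pm,k}(\tau,\rho).\label{h}
\end{align}
If $T$ is bounded away from zero, the kernel of
$\chi(\la/2)\langle\rho\rangle^{-N}$ is bounded in $L^1$. The factor
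$\langle\rho\rangle^{-N}$ can then be disregarded in upper bounds for
$\|S_0\|$.

Evaluating (\ref{cpm}) at $\tau=1$, we find
$c_\pm=\frac12a(0)^{\frac12-j}(\pm i\rho)^{-j}(1+O_*(\rho^{-1}))$ for
$\rho\ge\rho_0$, where $\rho_0>0$ is arbitrary but fixed. Therefore, uniformly
in $T>0$,
\begin{equation}\label{high}
h_\pm(\la)=\tfrac12a(0)^{\frac12-j}(1-\chi(\la))(\pm i)^{k-j}\rho^{-\nu}
\big(1+O_*(\rho^{-1})\big),\qquad\rho\ge\rho_0 .
\end{equation}
Observe that $(\pm i)^{k-j}=E_\pm(z_0)$ with $z_0:=\frac{n+1}2+k-j$.

\begin{proposition}\label{Pbdd}
{\rm(a)} If {\rm(H)} fails, then $\N_{jk}^N(t)=\infty$ for all $t>0$. If
{\rm(L)} fails, then $\N_{jk}^N(t)=\infty$ whenever $\pa_t^ky_j(t,0)\ne0$.

\noindent{\rm(b)} If {\rm(L)} and {\rm(H)} hold, then $\N_{jk}^N\asymp1$ on
every compact subset of $(0,\infty)$. If in addition $N=0$, then
$\N_{jk}^0(t)\asymp t^{2s-n\delta+j-k}$ for $0<t\le1$.
\end{proposition}

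\pf The assertion about the failure of (L) is Lemma~\ref{Llow}(b). Let
$0<T\le T_0$. Then (\ref{high}) holds on the whole support of $h$, and its
error term is $O_*(\la^{-1})$. Hence $\alpha_\la\le CT^\nu\la^{-\nu}$ for all
$\la\in\D$. Moreover, with $B$ independent of $T$, all sufficiently large
$\la\in\D$ belong to $I$ and satisfy $\alpha_\la\ge cT^\nu\la^{-\nu}$.

By Proposition~\ref{Posc}, $\|\W[h]\|\ge cT^\nu$; this norm is infinite if
$\nu<0$ and is at most $CT^\nu$ if $\nu>0$. If $\nu=0$, the $\ell^1$ bound shows
that $\W[h]-a(0)^{\frac12-j}P_{z_0,\infty}$ has bounded norm, and
Proposition~\ref{Pmod}(a) applies. Thus $\|\W[h]\|\asymp T^\nu$ if (H) holds,
and $\|\W[h]\|=\infty$ if it fails.

For complex $\rho$ with $|\rho|\le8/T$, the vector $(v,Tv_\tau)$ solves on
$[1,1+T]$ a linear system with coefficients $O(1/T)$ and initial value
$O(T^j)$. Gronwall's inequality gives $|v_k(1+T,\rho)|\le CT^{j-k}$. Under (L),
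Lemma~\ref{Llow}(a) now yields $\|S_0\|\le CT^{2s+j-k}$, provided that $N=0$ or
that $T$ is bounded away from zero. Since $T\asymp t$ and $d+\nu=2s+N+j-k$, the
proposition follows from (\ref{split}). \eop

\section{Estimates for Large Time. Proof of Theorem~\ref{T4}}\label{S4}

The vector $Z:=(v,\tau v_\tau)$ never vanishes, and
$|Z|\asymp a^{1/2}(|y_j|+|Dy_j|)$. By (\ref{ode}),
$|\tau\pa_\tau Z|\le C(1+\tau^2|\rho|^2)|Z|$. Hence, for each $L\ge1$,
\begin{equation}\label{gron}
|Z(\tau',\rho)|\le C_L|Z(\tau,\rho)|\qquad\text{if }\
L^{-1}\le\tau'/\tau\le L,\quad\rho\in\C,\quad\tau|\rho|\le L .
\end{equation}
For integers $l,m\ge0$ and for $1\le r\le\infty$ define
\[
\omega_l:=\max_{\zeta\in\C,\,|\zeta|\le4}|Z(2^l,2^{-l}\zeta)|,\qquad
x_l:=2^{\beta l}\omega_l,\qquad X_r(m):=\|(x_0,\dots,x_m)\|_{\ell^r}.
\]
The maximum over a complex disc controls derivatives in $\rho$, but a lower
bound requires large values at real $\rho$. We call $l$ {\it regular} if $l=0$
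or $x_l\ge x_{l-1}/2$. The next lemma shows that regular indices provide such
values, and that the other indices can be neglected.

\begin{lemma}\label{Lreg}
{\rm(a)} One has $X_r(m+1)\le CX_r(m)$ and
$X_r(m)\le2\|(x_l)_{l\le m,\ l\ {\rm regular}}\|_{\ell^r}$.

\noindent{\rm(b)} For every closed interval $J\subset[0,4]$ of positive length
there is $c>0$ such that $\max_{\zeta\in J}|Z(2^l,2^{-l}\zeta)|\ge c\,\omega_l$
for all regular $l$.

\noindent{\rm(c)} If $m\ge1$ and $2^m\le A(t)<2^{m+1}$, then
$\|w_j\,a^{1/2}A^\beta\|_{L^r((0,t),\,dA/A)}\asymp X_r(m)$.
\end{lemma}

\pf (a) By (\ref{gron}), $x_{l+1}\le Cx_l$, which gives the first inequality.
The terms $x_l$ with irregular $l\le m$ have $\ell^r$ norm at most $X_r(m)/2$,
which gives the second.

(b) The entire functions $F_l(\zeta):=\omega_l^{-1}Z(2^l,2^{-l}\zeta)$ satisfy
$\max_{|\zeta|\le4}|F_l|=1$. For regular $l\ge1$, inequality (\ref{gron}) gives
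$\max_{|\zeta|\le8}|F_l|\le C\omega_{l-1}/\omega_l\le C'$. Suppose that the
assertion is false. By Montel's theorem, a sequence of these functions then
converges uniformly on $|\zeta|\le4$ to a function that is holomorphic in
$|\zeta|<8$, vanishes on $J$, and is not identically zero. This is impossible.

(c) Let $2^l\le A(b)\le2^{l+1}$. By (\ref{gron}),
$w_j(b)a(b)^{1/2}\le C\omega_l$. If $l$ is regular, then (\ref{gron}) and (b)
with $J=[0,\ve/2]$ give $w_j(b)a(b)^{1/2}\ge c\,\omega_l$. By (a), the norm in
question lies between $cX_r(m-1)$ and $CX_r(m)$, and these are comparable. \eop

\noindent{\bf Completion of the proof of Theorem~\ref{T4}.}
Let $2^m\le A(t)<2^{m+1}$. By Proposition~\ref{Pbdd}(b) we may assume that $m$
is large; in particular $2^{m-1}\le T<2^{m+1}$. In view of (\ref{split}) and
Lemma~\ref{Lreg}(c), we have to show that
\begin{equation}\label{goal}
cX_{r_-}(m)\le T^{-d}\|S_0\|+\|\W[h]\|\le CX_{r_+}(m).
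\end{equation}
Write $h=h^1+h^2$ with $h^1:=\chi(\rho)h$, and take for $\D$ the set of all
numbers $2^{-l}T>\frac12$ with $l\in{\mathbb Z}$. These numbers have
$l\le m+1$.

For complex $\rho$ with $|\rho|\le8/T\le4\cdot2^{-(m-2)}$, inequality
(\ref{gron}) gives $|v_k(\tau,\rho)|\le CT^{-k}\omega_{m-2}$. By
Lemma~\ref{Llow}(a), $\|S_0\|\le CT^{2s-k}\omega_{m-2}\le CT^dx_{m-2}$.

To $h^2$ we apply (\ref{high}). If $\nu>0$, the numbers $\alpha_\la$ of $h^2$
have a bounded sum. If $\nu=0$, the same is true after subtracting
$a(0)^{\frac12-j}(1-\chi(|\xi|/T))P_{z_0,\infty}$ from $\W[h^2]$, and the
subtracted symbol has bounded norm by (H) and Proposition~\ref{Pmod}(a). Since
$x_0>0$, we conclude that
\begin{equation}\label{ends}
T^{-d}\|S_0\|+\|\W[h^2]\|\le CX_\infty(m).
\end{equation}

Now let $l\ge0$ and $\frac12\le2^l\rho\le2$. Evaluate (\ref{cpm}) at $2^l$.
There $e^{\pm i\rho}$, $f_\pm$ and $\tau\pa_\tau f_\pm$ are $O_*(1)$, while
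$Z=O_*(\omega_l)$ by Cauchy's inequalities. Using also
$v=\sum_\pm c_\pm e^{\mp i\rho}f_\pm$, we obtain
\begin{equation}\label{cmid}
c_\pm(\rho)=O_*(\omega_l),\qquad
|c_+(\rho)|+|c_-(\rho)|\ge c\,|Z(2^l,\rho)| .
\end{equation}
Hence $\alpha_\la\le Cx_l$ for $\la=2^{-l}T\in\D$, $l\ge0$, both for $h$ and for
$h^1$. For $h^1$ we also have $\alpha_{2T}\le C$ and $\alpha_\la=0$ for
$\la\ge4T$. Proposition~\ref{Posc} gives
$\|\W[h^1]\|\le CX_{r_+}(m+1)\le CX_{r_+}(m)$. Together with (\ref{ends}), this
is the upper bound in (\ref{goal}).

For the lower bound let $l$ be regular and $l\le m-l_0$, where $l_0$ is a large
constant. Put $\la=2^{-l}T$. On $[\la,3\la/2]$ we have $\chi=0$ and
$|g_{\pm,k}|\ge\frac12$. By (\ref{h}), (\ref{cmid}) and Lemma~\ref{Lreg}(b) with
$J=[1,\frac32]$,
\[
\max_{[\la,3\la/2]}(|h_+|+|h_-|)\ge c\,x_l\ge c'\alpha_\la ,
\]
with constants independent of $l_0$. We take $B=1/c'$ and then increase $l_0$
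so that $\la\ge\Lambda_0$. Now $\la\in I$ and $\alpha_\la\asymp x_l$.
Proposition~\ref{Posc} and Lemma~\ref{Lreg}(a) give
$\|\W[h]\|\ge cX_{r_-}(m-l_0)\ge cX_{r_-}(m)$, and (\ref{goal}) is established.

It remains to compute $w_j$ when $V=0$ and $a$ is nondecreasing. In this case
\[
y_j(t,\rho)=t^j-\rho^2\int_0^t(t-\sigma)a(\sigma)^2y_j(\sigma,\rho)\,d\sigma .
\]
Since $(t-\sigma)a(\sigma)\le A(t)-A(\sigma)$, we have
$\int_0^t(t-\sigma)a(\sigma)^2d\sigma\le A(t)^2/2$. Therefore
$\max_{[0,b]}|y_j|\le2b^j$ if $\rho A(b)\le1$. Differentiating the integral
equation and using $\int_0^ba^2\le a(b)A(b)$, we get
$|Dy_j(b,\rho)|\le jA(b)/a(b)+2b^j$. As $A(b)/a(b)\le1/a(0)+b$, it follows that
$w_j(b)\le C(1+b)^j$. The opposite inequality is obtained by taking $\rho=0$.
This completes the proof of Theorem~\ref{T4}. \eop

\section{The de~Sitter Equation without Source. Proof of Theorems~\ref{T1}
and~\ref{T2}}\label{S5}

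From now on $a=A=e^t$ and $V=-M^2$, so that $D=\pa_t$ and $T=e^t-1$.

\begin{lemma}\label{Lw}
One has $w_j(b)\asymp(1+b)^{j_M}e^{\kappa b}$.
\end{lemma}

\pf We have $y_0(t,0)=\cosh Mt$ and $y_1(t,0)=M^{-1}\sinh Mt$. Hence
$|y_j(t,0)|+|\pa_ty_j(t,0)|\asymp(1+t)^{j_M}e^{\kappa t}$, which gives the lower
bound. For the upper bound we use
\[
y_j(t,\rho)=y_j(t,0)-\rho^2\int_0^ty_1(t-\sigma,0)\,e^{2\sigma}
y_j(\sigma,\rho)\,d\sigma
\]
and the derivative of this identity. If $0\le\rho\le e^{-b}$ and $0\le t\le b$,
the function $F(t):=(1+t)^{-j_M}e^{-\kappa t}(|y_j|+|\pa_ty_j|)(t,\rho)$
satisfies
\[
F(t)\le C+C\int_0^t(1+b-\sigma)e^{-2(b-\sigma)}F(\sigma)\,d\sigma .
\]
By Gronwall's inequality, $F(b)\le C$. \eop

\noindent{\bf Proof of Theorem~\ref{T2}(i).} By Lemma~\ref{Lw},
\[
\Phi_r(t)\asymp e^{(2s-n\delta+\gamma)t}\,
\big\|(1+b)^{j_M}e^{(\kappa-\gamma)b}\big\|_{L^r(0,t)} .
\]
For $t\ge1$ the last norm is comparable to $t^{j_M}e^{(\kappa-\gamma)t}$ if
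$\gamma<\kappa$, to $t^{j_M+1/r}$ if $\gamma=\kappa$, and to $1$ if
$\gamma>\kappa$. Thus Theorem~\ref{T4} gives the assertion, except when $(p,q)$
is a vertex and $\gamma=\kappa$.

Consider this remaining case, and put $z:=\frac n2-M+k$ and
$\mu:={\rm Im}\,z=-{\rm Im}\,M$. Theorem~\ref{T4} shows that
$e^{-(2s-n\delta+\kappa)t}\N^N_{jk}(t)$ lies between $ct^{j_M}$ and
$Ct^{j_M+1}$. Also $X_\infty(m)\asymp t^{j_M}$ by Lemma~\ref{Lreg}(c). In view
of (\ref{split}) and (\ref{ends}), it suffices to prove for large $t$ that
\begin{equation}\label{dich}
\|\W[h^1]\|\le Ct^{j_M}\quad\text{if }\ \vt(z)=0,\qquad
\|\W[h^1]\|\ge ct^{j_M+1}\quad\text{if }\ \vt(z)=1 .
\end{equation}

Now $Q=(\frac14-M^2)\tau^{-2}$. By their behavior as $\tau\to\infty$, the Jost
solutions are given by the Hankel functions \cite[Ch.~7]{Wa}:
\[
f_\pm=e^{\pm i\pi(\frac M2+\frac14)}\sqrt{\pi\tau\rho/2}\;
(J_M\pm iY_M)(\tau\rho).
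\]
Formula (\ref{cpm}) at $\tau=1$ becomes
\[
c_\pm(\rho)=\sqrt{\frac\pi{8\rho}}\;e^{\pm i\rho}\,
e^{\mp i\pi(\frac M2+\frac14)}(-\rho\pa_\rho)^{1-j}B_\pm(\rho),\qquad
B_\pm:=-Y_M\mp iJ_M .
\]
Since $\beta=-\frac12-\kappa$ and
$(\pm i)^ke^{\mp i\pi(\frac M2+\frac14)}=E_\pm(z)$, we obtain from (\ref{h})
\begin{equation}\label{h1}
h^1_\pm(\la)=\sqrt{\pi/8}\;\eta_T(\la)E_\pm(z)\,
\big(1+O_*(\rho+\la^{-1})\big)\,\rho^\kappa(-\rho\pa_\rho)^{1-j}B_\pm(\rho).
\end{equation}
We insert the series of the Bessel functions \cite[Ch.~3]{Wa} for $\rho\le2$.
Below, $C_1$ is a nonzero constant, and the $O$-terms in formulas for
$\W[h^1]$ refer to the norm $\|\cdot\|$. They are estimated by the $\ell^1$
bound of Proposition~\ref{Posc}. For an amplitude supported in $1\le\la\le2T$,
this bound is $O(1)$ if the amplitude is $O_*(\rho^\sigma+\la^{-1})$ with some
$\sigma>0$, and it is $O(t)$ if the amplitude is $O_*(1)$.
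\smallskip

{\it Case 1: $\kappa>0$, or $M=j=0$.} If $\kappa>0$, then
$B_\pm=\pi^{-1}\Gamma(M)(\rho/2)^{-M}(1+O_*(\rho^{\min\{\kappa,1\}}))$. If
$M=0$, then $-\rho\pa_\rho B_\pm=2/\pi+O_*(\rho)$. In both situations
(\ref{h1}) gives
\[
\W[h^1]=C_1T^{-i\mu}P_{z,T}+O(1).
\]

{\it Case 2: $\kappa=0$ and $M\ne0$.} Here
$B_\pm=(J_{-M}-e^{\pm i\pi M}J_M)/\sin\pi M$ and
$E_\pm(z)e^{\pm i\pi M}=E_\pm(\bar z)$. Since
$J_{\pm M}(\rho)=(\rho/2)^{\mp i\mu}/\Gamma(1\pm M)+O_*(\rho^2)$, we get
\[
\W[h^1]=C_1T^{-i\mu}P_{z,T}+C_2T^{i\mu}P_{\bar z,T}+O(1).
\]

{\it Case 3: $M=0$ and $j=1$.} Here $B_\pm=\frac2\pi\ln\frac1\rho+O_*(1)$. For
$\la\ge1$ we have
\[
\int_2^T\chi\Big(\frac\la\Lambda\Big)\frac{d\Lambda}\Lambda
=\int_\rho^{\la/2}\chi(\zeta)\frac{d\zeta}\zeta
=\chi(\rho)\ln\frac1\rho+O_*(1),
\]
and all terms vanish for $\la\ge2T$. Therefore
\[
\W[h^1]=C_1\int_2^TP_{z,\Lambda}\,\frac{d\Lambda}\Lambda+O(t).
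\]

If $\vt(z)=0$, then $\vt(\bar z)=0$ as well, and Proposition~\ref{Pmod}(a) gives
the first inequality of (\ref{dich}) in all three cases. If $\vt(z)=1$, we
apply the functional of Proposition~\ref{Pmod}(b). We find that
$|{\mathcal L}(\W[h^1])|$ equals $|C_1|t+O(1)$ in Cases 1 and 2, and
$\frac12|C_1|t^2+O(t)$ in Case 3. This is the second inequality of
(\ref{dich}). \eop

\noindent{\bf Completion of the proof of Theorems~\ref{T2} and \ref{T1}.}
For $t>0$, parts (ii) and (iii) of Theorem~\ref{T2} are contained in
Proposition~\ref{Pbdd}. To treat negative times, let ${\mathcal E}(t,b;\rho)$
be the matrix that carries the Cauchy data of $y''+(e^{2t}\rho^2-M^2)y=0$ from
time $b$ to time $t$. Its determinant is $1$, and
\begin{equation}\label{shift}
{\mathcal E}(t,b;\rho)={\mathcal E}(t-b,0;e^b\rho).
\end{equation}
Hence ${\mathcal E}(-t,0;\rho)={\mathcal E}(t,0;e^{-t}\rho)^{-1}$. The first row
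of this identity reads
\[
y_0(-t,\rho)=(\pa_ty_1)(t,e^{-t}\rho),\qquad y_1(-t,\rho)=-y_1(t,e^{-t}\rho).
\]
By (\ref{scale}), $\N_j(-t)=e^{(n\delta-2s)t}\N^0_{1,1-j}(t)$. Condition (H)
involves the two indices only through their difference, so it is the same for
$(1,1-j)$ as for $(j,0)$. The assertions for negative times now follow from
part (i) and Proposition~\ref{Pbdd}. Theorem~\ref{T1} is the case $M=0$,
$N=k=0$, $t>0$ of Theorem~\ref{T2}. \eop

\section{The de~Sitter Equation with Source. Proof of
Corollary~\ref{C3}}\label{S6}

By Duhamel's formula and (\ref{shift}), the solution of (\ref{CP}) with
vanishing data is
\[
u(\cdot,t)=\int_0^tU(t,b)f(\cdot,b)\,db ,
\]
where $U(t,b)$ has the symbol $y_1(t-b,e^b|\xi|)$. By (\ref{scale}),
\[
\|(-\Delta)^{-s}U(t,b)\|_{L^p\to L^q}=e^{(2s-n\delta)b}\N_1(t-b).
\]
Minkowski's inequality now gives the estimate of the corollary.

Suppose that the estimate holds at time $t$ with a nonnegative locally
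integrable weight $\Omega(b)$, and let $b_0$ be a Lebesgue point of $\Omega$
strictly between $0$ and $t$. Take vanishing data and
$f(x,b)=\theta_l(b)\varphi(x)$, where $\varphi\in C_0^\infty(\R^n)$ and
$\theta_l$ are standard mollifiers concentrating at $b_0$. Then
$(-\Delta)^{-s}u(\cdot,t)$ converges pointwise to
$\pm(-\Delta)^{-s}U(t,b_0)\varphi$. By Fatou's lemma,
\[
\|(-\Delta)^{-s}U(t,b_0)\varphi\|_{L^q}\le\Omega(b_0)\|\varphi\|_{L^p}.
\]
Since $C_0^\infty$ is dense in the Schwartz space, we conclude that
$\Omega(b_0)\ge e^{(2s-n\delta)b_0}\N_1(t-b_0)$. \eop

\end{document}
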